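\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\vol{\operatorname{vol}}

\begin{document}

\title[Optimal constants for bodies of revolution]{Optimal constants in the local logarithmic Brunn-Minkowski inequality for bodies of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the local logarithmic Brunn-Minkowski inequality for an origin symmetric body of revolution and an arbitrary convex body by three remainder terms, each with the best possible constant in every dimension. In particular, the odd spectrum of the centro-affine Laplacian has a gap from $n-1$ to $n^{n/(n-1)}=n+\log n+o(1)$, and up to scaling there is exactly one extremal body, a truncated double cone. The proof uses a parameter on the meridian in which a single Riccati comparison serves all bodies of revolution at once.
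\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a convex body $K\subset\R^n$ we write $h_K$ for its support function and $S_K$ for its surface area measure. Mixed volumes are denoted by $V$. By the Brunn-Minkowski inequality, the body with support function $(1-s)h_K+sh_L$, $s\in[0,1]$, has volume at least $\vol(K)^{1-s}\vol(L)^s$. B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured that for origin symmetric bodies the same holds for the Wulff shape of the smaller function $h_K^{1-s}h_L^s$, and they proved this in the plane. By \cite{KM,CHLL,Put}, this logarithmic Brunn-Minkowski inequality is equivalent to its local form
\begin{equation}\label{local}
\delta(K,L):=\frac{V(L,K[n-1])^2}{\vol(K)}-\frac{n-1}{n}V(L,L,K[n-2])-\frac1{n^2}\|h_L\|^2\geq0 .
\end{equation}
Here and below, norms and orthogonality refer to
\[
\langle f,g\rangle=\int_{S^{n-1}}\frac{fg}{h_K}\,dS_K .
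\]

Inequality \eqref{local} was established for pairs with enough common reflection symmetries \cite{KM,BK} and for zonoids $K$ \cite{vH}. Iffland \cite[Theorem A]{Iff} showed that if $K$ is an origin symmetric body of revolution, then the symmetry of $L$ can be replaced by the normalization
\begin{equation}\label{center}
\int_{S^{n-1}}\frac{x\,h_L(x)}{h_K(x)}\,dS_K(x)=0,
\end{equation}
which holds for exactly one translate of $L$. Hu and Ivaki \cite{HI} extended this to unconditional $K$. A proof of the logarithmic Brunn-Minkowski inequality for all origin symmetric bodies then appeared in a preprint of OpenAI \cite{OAI}, and Liu, Sun and Xiong \cite{LSX} carried it over to all bodies with centroid at the origin.

These results leave open what the right inequality is when $L$ is not symmetric. Indeed, the examples that make \eqref{local} sharp for symmetric $K$, such as pairs of cylinders, have symmetric $L$. In this paper we answer this question for bodies of revolution. The axis will always be $\R e_n$. Let $\overline L$ be the body whose support function is the $\mathrm{SO}(n-1)$-average of $h_L$, and let
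\begin{itemize}
\item $f_1$ be the odd part of $h_{\overline L}$,
\item $f_2$ be the even part of $h_L-h_{\overline L}$,
\item $f_3$ be the odd part of $h_L-h_{\overline L}$.
\end{itemize}

\begin{main}\label{thmA}
Let $n\geq3$, let $K\subset\R^n$ be an origin symmetric convex body of revolution with interior points, and let $L$ be a convex body satisfying \eqref{center}. Then
\[
n^2\delta(K,L)\geq\big(n^{\frac n{n-1}}-n\big)\|f_1\|^2+(n-2)\|f_2\|^2+\big(n-2+2\sqrt{n-1}\big)\|f_3\|^2 .
\]
In every dimension, each of the three constants is best possible.
\end{main}

Pairs of cylinders show that no term can be added for the even part of $h_{\overline L}$. Remainder terms for $h_L-h_{\overline L}$, with coefficients that partly depend on $K$, were obtained in \cite[Theorem 5.1]{Iff}. They vanish when $L=\overline L$, and this turns out to be the case that determines the optimal cost of asymmetry. Write $x=(x',x_n)\in\R^{n-1}\times\R$ and consider the truncated double cone
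\[
K_*=\big\{x\in\R^n:\ |x'|+|x_n|\leq1,\ |x_n|\leq1-n^{-\frac1{n-1}}\big\}.
\]

\begin{main}\label{thmB}
Under the assumptions of Theorem \ref{thmA},
\begin{equation}\label{odd}
n^2\delta(K,L)\geq\big(n^{\frac n{n-1}}-n\big)\Big\|\frac{h_L-h_{-L}}2\Big\|^2 .
\end{equation}
There is an $L$ for which both sides are equal and nonzero if and only if $K$ is the image of $K_*$ under a map $(x',x_n)\mapsto(\alpha x',\beta x_n)$ with $\alpha,\beta>0$.
\end{main}

The constant in \eqref{odd} equals $3\sqrt3-3$ for $n=3$, and it is $\log n+o(1)$ as $n\to\infty$. In the language of \cite{KM}, odd perturbations of an origin symmetric body of revolution satisfy the local $L^p$-Brunn-Minkowski inequality down to $p=n-n^{n/(n-1)}$, and in general no further. The results quoted above give $p=0$.

Our method also applies to bodies of revolution without central symmetry. The natural position of the origin is then the center of a largest section, rather than the centroid.

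\begin{main}\label{thmC}
Let $n\geq3$ and let $K$ be a convex body of revolution with the origin in its interior. Assume that $K\cap e_n^\perp$ is a largest section of $K$ orthogonal to the axis. Then \eqref{local} holds for every convex body $L$ satisfying \eqref{center}.
\end{main}

One may ask whether \eqref{odd} needs rotational symmetry at all. The answer depends on the dimension.

\begin{main}\label{thmD}
For $n=2$, inequality \eqref{odd} holds for every origin symmetric $K$ with interior points and every $L$ satisfying \eqref{center}, and its constant $2$ is optimal. For every $n\geq3$ it fails for some unconditional $K$, and no constant larger than $2$ is valid for all origin symmetric $K$.
\end{main}

We have not been able to decide whether the constant $2$ is valid for all origin symmetric bodies when $n\geq3$; see Problem \ref{problem}.

As in \cite{Iff}, we deduce Theorem \ref{thmA} from a spectral statement (Theorem \ref{spectral}) and split functions into isotypical components under $\mathrm{SO}(n-1)$. We treat the resulting one-dimensional problems differently, without a homotopy argument and without using a known case of \eqref{local}. In Section \ref{sec:form} we parametrize the meridian by $t=1-x_n\partial_nh_K/h_K$. The functions $x_i\partial_ih_K/h_K$ also appear in \cite{HI}, where supersolutions are discussed as well. In this parameter the body is encoded by one function $\sigma$ with values in $[0,1]$, and the remainder in the classical Riccati proof of Hardy's inequality (see \cite{Bee}) is affine in $\sigma$. It therefore suffices to check $\sigma=0$ and $\sigma=1$, which is done in Section \ref{sec:gap}. As in Krein's extremal problems for strings \cite{Kre}, the extremal coefficient takes only these two values. Section \ref{sec:sharp} contains the proofs of optimality and of Theorem \ref{thmB}. Theorems \ref{thmC} and \ref{thmD} are proved in Section \ref{sec:aux}.

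\section{Preliminaries}

We refer to \cite{Sch} for mixed volumes and the approximation of convex bodies. Throughout,
\[
d=n-1,\qquad\Lambda=n^{n/d},
\]
and $\kappa$ is the volume of the unit ball of $\R^d$. We assume $n\geq3$ except in the proof of Theorem \ref{thmD}. Functions $f$ on $S^{n-1}$ are extended $1$-homogeneously. We write $\overline f$ for the $\mathrm{SO}(n-1)$-average of $f$ and call $f$ zonal if $f=\overline f$. A body is called smooth if it is of class $C^\infty_+$.

Let $K$ contain the origin in its interior. For differences of support functions put
\[
\E(f,g)=d\big(\langle f,g\rangle-nV(f,g,K[n-2])\big),\qquad\E(f)=\E(f,f).
\]
If $K$ is smooth and $g_K=D^2h_K/h_K$ is its centro-affine metric on $S^{n-1}$, then an integration by parts gives
\begin{equation}\label{dirichlet}
\E(f)=\int_{S^{n-1}}\big|\nabla(f/h_K)\big|_{g_K}^2\,h_K\,dS_K ,
\end{equation}
see \cite{KM,Mil}. Thus $\E$ is the Dirichlet form of the centro-affine Laplacian, an elliptic operator with discrete spectrum. An eigenvalue $\lambda$ of $\E$ corresponds to the eigenvalue $1-\lambda/d$ of the operator $\mathcal D_K$ used in \cite{Iff}.

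Let $T$ be the span of $h_K,x_1,\dots,x_n$. We have $\E(h_K,\cdot)=0$. By the translation invariance of mixed volumes, $\E(x_i,\cdot)=d\langle x_i,\cdot\rangle$ and $\langle h_K,x_i\rangle=0$. Hence for $f\perp T$, $\varphi\in T$ and $\lambda\geq d$,
\begin{equation}\label{shift}
\E(f)-\lambda\|f\|^2\geq\E(f-\varphi)-\lambda\|f-\varphi\|^2+(\lambda-d)\|\varphi\|^2 .
\end{equation}
This will allow us to trade orthogonality conditions for vanishing conditions.

\begin{theorem}\label{spectral}
Let $K$ be a smooth origin symmetric body of revolution, and let $f\in C^\infty(S^{n-1})$ be orthogonal to $T$. Then $\E(f)\geq\lambda_i\|f\|^2$, where
\[
\begin{array}{ll}
\lambda_0=n&\text{if $f$ is zonal and even},\\
\lambda_1=\Lambda&\text{if $f$ is zonal and odd},\\
\lambda_2=2d&\text{if $\overline f=0$ and $f$ is even},\\
\lambda_3=2d+2\sqrt d\quad&\text{if $\overline f=0$ and $f$ is odd}.
\end{array}
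\]
\end{theorem}

The first of these four bounds is known \cite{BK,Iff}. We prove all of them in Section \ref{sec:gap}, after showing here how they are used.

\begin{proof}[Proof of the inequality in Theorem \ref{thmA}]
Let $f=h_L-\langle h_L,h_K\rangle\|h_K\|^{-2}h_K$. By \eqref{center} we have $f\perp T$. Write $f=f_0+f_1+f_2+f_3$ with $f_0$ zonal and even. The space $T$ and both quadratic forms are invariant under $\mathrm{SO}(n-1)$ and under $x\mapsto-x$. Hence each $f_i$ is orthogonal to $T$, and the $f_i$ are mutually orthogonal for both forms. Since $\langle h_L,h_K\rangle=nV(L,K[n-1])$ and $\|h_K\|^2=n\vol(K)$, we obtain
\begin{equation}\label{deficit}
n^2\delta(K,L)=\E(f)-n\|f\|^2=\sum_{i=0}^3\big(\E(f_i)-n\|f_i\|^2\big).
\end{equation}
So it suffices to show that
\begin{equation}\label{parts}
\E(f_i)\geq\lambda_i\|f_i\|^2,\qquad i=0,1,2,3 .
\end{equation}
For smooth $K$ and $L$ this is Theorem \ref{spectral}. In general, choose smooth origin symmetric bodies of revolution $K_k\to K$ and smooth bodies $L_k\to L$. The matrix $(\langle x_i,x_j\rangle)$ is positive definite and depends continuously on $K$. After translating $L_k$ by vectors tending to zero, we may therefore assume that $(K_k,L_k)$ satisfies \eqref{center}. Now \eqref{parts} passes to the limit, by the continuity of mixed volumes and the weak continuity of surface area measures.
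\end{proof}

\section{The Dirichlet form of a body of revolution}\label{sec:form}

In this section $K$ is a smooth body of revolution whose largest section orthogonal to the axis is $K\cap e_n^\perp$. Origin symmetry is not needed. We describe the upper half of $\partial K$; the lower half is treated by reflection.

Away from the pole and the equator, a point of the upper half has the form $X=(r\theta,z)$ with $\theta\in S^{d-1}$ and $r,z>0$. Let $\xi=(a\theta,c)$ be the outer normal at $X$, scaled so that $h_K(\xi)=1$. Then $a,c>0$ and $ar+cz=1$. We set
\[
t=ar=1-cz,\qquad w=r^dz .
\]

\begin{lemma}\label{coordinates}
The function $t$ is a smooth parameter on the open meridian arc, increasing from $0$ at the pole to $1$ at the equator. There is a smooth function $\sigma:(0,1)\to(0,1)$ such that
\begin{equation}\label{ode}
\frac{r'}r=\frac\sigma t,\qquad\frac{z'}z=-\frac\sigma{1-t},\qquad\frac{a'}a=\frac{1-\sigma}t,\qquad\frac{c'}c=-\frac{1-\sigma}{1-t}.
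\end{equation}
In the coordinates $(t,\theta)$,
\[
g_K=\frac{\sigma(1-\sigma)}{t(1-t)}\,dt^2+t\,g_{S^{d-1}},\qquad h_K\,dS_K=\frac{w\sigma}{t(1-t)}\,dt\,d\theta .
\]
\end{lemma}

\begin{proof}
Since $X=Dh_K(x)$, $\xi=x/h_K(x)$ and $x\cdot dX=0$, we have $g_K=dX\cdot d\xi$. Let a dot denote the derivative with respect to arc length from the pole, so that $\dot r>0$. As $\xi$ is normal, $a\dot r+c\dot z=0$. Differentiating $ar+cz=1$ then gives $r\dot a+z\dot c=0$. Therefore
\[
0<\dot r\dot a+\dot z\dot c=\dot r\dot a\Big(1+\frac{ar}{cz}\Big),
\]
and so $\dot a>0$ and $\dot t>0$. Put $\sigma=ar'$, where a prime denotes $d/dt$. Then $ra'=1-\sigma$, so $0<\sigma<1$, and \eqref{ode} follows from the two linear relations above. It remains to insert \eqref{ode} into $g_K=(r'a'+z'c')\,dt^2+ar\,g_{S^{d-1}}$ and $h_K\,dS_K=r^{d-1}(zr'-rz')\,dt\,d\theta$.
\end{proof}

Fix an orthonormal basis $(Y_j)$ of $L^2(S^{d-1})$ consisting of spherical harmonics of degrees $m_j$, and put $\ell_m=m(m+d-2)$. For $f\in C^\infty(S^{n-1})$ the quotient $f/h_K$ equals $f(a\theta,c)$, and we call
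\[
u_j(t)=\int_{S^{d-1}}f\big(a(t)\theta,c(t)\big)Y_j(\theta)\,d\theta
\]
a \emph{coefficient of degree $m_j$} of $f$. By \eqref{dirichlet}, Lemma \ref{coordinates} and Parseval's identity, the upper hemisphere contributes $\sum_jN(u_j)$ to $\|f\|^2$ and $\sum_jD_{m_j}(u_j)$ to $\E(f)$, where
\[
N(u)=\int_0^1\frac{w\sigma u^2}{t(1-t)}\,dt,\qquad
D_m(u)=\int_0^1\Big(\frac{w\,u'^2}{1-\sigma}+\frac{\ell_m}t\,\frac{w\sigma u^2}{t(1-t)}\Big)dt .
\]

We also need the behavior at the endpoints. Since $\partial K$ has positive curvature, $r$ and $a$ are comparable to the arc length from the pole, while $z$ and $c$ are comparable to the arc length from the equator. In particular, $w\to0$ at both ends of $(0,1)$. As $f$ is Lipschitz, every coefficient $u$ of degree $m$ is continuous on $[0,1]$ and satisfies
\begin{equation}\label{ends}
u(t)=u(1)+O(\sqrt{1-t}),\qquad\text{and}\qquad u(t)=O(\sqrt t)\quad\text{if }m\geq1 .
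\end{equation}

The next lemma is our main tool. Its point is that the functions $A$ and $B$ do not depend on $K$.

\begin{lemma}\label{riccati}
Let $u$ be a coefficient of degree $m$ and let $\lambda\in\R$. Let $\psi$ be continuous and piecewise $C^1$ on $(0,1)$, except possibly at one point $\tau$ near which $\psi=1/(t-\tau)$. Assume that
\begin{enumerate}
\item[(a)] $u(\tau)=0$, if there is such a point;
\item[(b)] near $0$, either $\psi$ is bounded, or $m\geq1$ and $t\psi$ is bounded;
\item[(c)] near $1$, either $\psi$ is bounded, or $u(1)=0$ and $(1-t)\psi$ is bounded.
\end{enumerate}
If the functions
\[
A=-\psi'-\psi^2,\qquad B=\frac{\ell_m}t-\lambda-t^{1-d}\big(t^d(1-t)\psi\big)'
\]
are nonnegative, then
\begin{equation}\label{remainder}
D_m(u)-\lambda N(u)=\int_0^1w\bigg[\frac{(u'-(1-\sigma)\psi u)^2}{1-\sigma}+\Big((1-\sigma)A+\frac{\sigma B}{t(1-t)}\Big)u^2\bigg]dt\geq0 .
\end{equation}
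\end{lemma}

\begin{proof}
By \eqref{ode} we have $w'/w=\sigma\big(\frac dt-\frac1{1-t}\big)$, and hence
\[
(w\psi u^2)'=w\bigg[2\psi uu'+(1-\sigma)\psi'u^2+\sigma\frac{(t^d(1-t)\psi)'}{t^d(1-t)}u^2\bigg].
\]
Expanding the square shows that the integrand of $D_m(u)-\lambda N(u)$ equals the integrand in \eqref{remainder} plus $(w\psi u^2)'$. By (a)--(c) and \eqref{ends}, the function $w\psi u^2$ tends to zero at $0$, $\tau$ and $1$. Now integrate over compact subintervals and use monotone convergence.
\end{proof}

\section{Proof of the spectral gaps}\label{sec:gap}

We keep the setting of Section \ref{sec:form}. In view of \eqref{ode}, the limiting value $\sigma=0$ describes a vertex of the meridian and $\sigma=1$ describes an edge. We therefore build $\psi$ from solutions of $A=0$ and of $B=0$, following the vertices and edges of the expected extremal body.

\subsection{Coefficients of degree $0$}

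\begin{lemma}\label{degree0}
Let $u$ be a coefficient of degree $0$.
\begin{enumerate}
\item[(i)] If $u(d/n)=0$, then $D_0(u)\geq nN(u)$.
\item[(ii)] If $u(d/\Lambda)=u(1)=0$, then $D_0(u)\geq\Lambda N(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda>d$, $\tau=d/\lambda$ and $\psi=1/(t-\tau)$ we have $A=0$ and
\begin{equation}\label{B0}
B=-\lambda+\frac{t(1-t)}{(t-\tau)^2}-\frac{d-nt}{t-\tau}=\frac{(1-\tau)\,t\,(n-\lambda t)}{(t-\tau)^2}.
\end{equation}
With $\lambda=n$, Lemma \ref{riccati} gives (i).

For (ii) let $\lambda=\Lambda$ and $q=n/\Lambda$. Then $q^d=1/n$ and $q-\tau=1/\Lambda$. Define
\[
\psi=\frac1{t-\tau}\ \text{ on }(0,q],\qquad
\psi=\frac{\chi}{1-t}\ \text{ on }[q,1),\qquad\chi=\frac{(\Lambda-d)t^{-d}-\Lambda}d .
\]
Since $\chi(q)=\Lambda-n=\Lambda(1-q)$, both formulas give $\psi(q)=\Lambda$. On $(0,q)\setminus\{\tau\}$ we have $A=0$ and $B>0$ by \eqref{B0}. On $(q,1)$ we have $(t^d\chi)'=-\Lambda t^{d-1}$, so $B=0$.

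To compute $A$ on $(q,1)$, put $P(t)=1+t+\dots+t^{d-1}$ and note that $1+\chi=\frac{\Lambda-d}d(1-t)t^{-d}P$. This yields
\[
(1-t)^2A=-(1-t)\chi'-\chi(1+\chi)=\frac{(\Lambda-d)(1-t)P}{d\,t^{2d}}\Big(\frac{d\,t^{d-1}}{P}-t^d\chi\Big).
\]
In the last bracket, the first term is increasing and $t^d\chi$ is strictly decreasing. Both take the value $(1-q)/q$ at $t=q$, because $P(q)=\frac d{n(1-q)}$. Hence $A>0$ on $(q,1)$, and Lemma \ref{riccati} gives (ii).
\end{proof}

\subsection{Coefficients of degree $1$}

\begin{lemma}\label{degree1}
Let $u$ be a coefficient of degree $1$ and put $\varepsilon=(1+\sqrt d)^{-2}$.
\begin{enumerate}
\item[(i)] We have $D_1(u)\geq dN(u)$.
\item[(ii)] If $u(1)=0$, then $D_1(u)\geq2dN(u)$.
\item[(iii)] If $u(1-\varepsilon)=0$, then $D_1(u)\geq(2d+2\sqrt d)N(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\ell_1=d-1$. For $\lambda\geq d$ let $\gamma=\lambda/d-1$ and
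\begin{equation}\label{psi1}
\psi=\frac1t-\frac\gamma{1-t}.
\end{equation}
Then $t^d(1-t)\psi=t^{d-1}-\lambda t^d/d$, and we find
\[
B=0,\qquad A=\frac{\gamma\,(2-\lambda t/d)}{t(1-t)^2}.
\]
Lemma \ref{riccati} with $\lambda=d$ and $\lambda=2d$ gives (i) and (ii).

For (iii) write $\rho=\sqrt d$, and let $\lambda=2d+2\rho$, $\tau=1-\varepsilon$ and $t_0=2d/\lambda=\rho/(1+\rho)$. Then $\tau-t_0=\rho\varepsilon$. On $(0,t_0]$ we define $\psi$ by \eqref{psi1}, so that $A\geq0$ and $B=0$ there. On $[t_0,1)$ we put $\psi=1/(t-\tau)$. Both formulas give $\psi(t_0)=-1/(\rho\varepsilon)$. On the second interval $A=0$ and
\[
B=\frac{d-1}t-\lambda+\frac{t(1-t)}{(t-\tau)^2}-\frac{d-nt}{t-\tau}
=\frac{\rho(\rho+2)(1-t)(t-t_0)(t-t_0+2\varepsilon)}{t(t-\tau)^2}\geq0 .
\]
So Lemma \ref{riccati} applies again.
\end{proof}

\subsection{Coefficients of degree $m\geq2$}

\begin{lemma}\label{degree2}
Let $u$ be a coefficient of degree $m\geq2$. Then $D_m(u)\geq(2d+1)N(u)$. If $m\geq3$ or $u(1)=0$, then $D_m(u)\geq(3d+1)N(u)$.
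\end{lemma}

\begin{proof}
As $t\leq1$, we have $D_m(u)\geq D_1(u)+(\ell_m-\ell_1)N(u)$. Here $\ell_2-\ell_1=d+1$, and $\ell_m-\ell_1\geq2d+4$ for $m\geq3$. The degree of $u$ entered the proof of Lemma \ref{degree1} only through \eqref{ends}. Hence parts (i) and (ii) of that lemma apply to $D_1(u)$, and the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
By \eqref{shift}, it suffices in each case to find $\varphi\in T$ with $\E(f-\varphi)\geq\lambda_i\|f-\varphi\|^2$. We choose $\varphi$ with the same parity as $f$. Both hemispheres then contribute equally, and we only consider the upper one.

If $f$ is zonal and even, choose $\varphi=\alpha h_K$ so that the coefficient of $f-\varphi$ vanishes at $d/n$, and apply Lemma \ref{degree0}(i).

If $f$ is zonal and odd, choose $\varphi=\alpha x_n$ so that the coefficient of $f-\varphi$ vanishes at $d/\Lambda$. This is possible because $x_n/h_K=c>0$. An odd zonal function vanishes on the equator, so Lemma \ref{degree0}(ii) applies.

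If $\overline f=0$ and $f$ is even, take $\varphi=0$. The restriction of $f$ to the equator is even, so the coefficients of degree $1$ vanish at $t=1$. The claim follows from Lemma \ref{degree1}(ii) and Lemma \ref{degree2}.

Finally, let $\overline f=0$ and let $f$ be odd. Now the coefficients of degree $2$ vanish at $t=1$. Since $x_i/h_K=a\theta_i$ for $i\leq d$, there is a linear function $\varphi$ of $x'$ such that all coefficients of degree $1$ of $f-\varphi$ vanish at $1-\varepsilon$. We conclude by Lemma \ref{degree1}(iii) and Lemma \ref{degree2}, as $3d+1\geq2d+2\sqrt d$.
\end{proof}

\section{Optimality and equality cases}\label{sec:sharp}

\begin{proof}[Proof of optimality in Theorem \ref{thmA}]
\emph{The first constant.} Let $q=n^{-1/d}$ and, for small $|s|$,
\[
K^s=\{x:\ |x'|+|x_n|\leq1,\ |x_n-s|\leq1-q\}.
\]
Take $K=K^0=K_*$. The meridian sections of the bodies $K^s$ are hexagons with the same edge normals, and $K^{-s}=-K^s$. Hence $h_{K^s}=h_K+sf$ with $f$ zonal and odd. We have $f(\pm e_n)=\pm1$, and $f$ vanishes at the normals of the conical parts. From $\vol(K^s)=\kappa\int_{s-1+q}^{s+1-q}(1-|z|)^d\,dz$ we obtain, for every $\alpha\in\R$,
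\[
\E(f-\alpha x_n)-d\|f-\alpha x_n\|^2=-\partial_s^2\vol(K^s)\big|_{s=0}=2\kappa d\,q^{d-1}.
\]
The two facets and the two conical parts give
\[
\|f-\alpha x_n\|^2=2\kappa\Big(\frac{q^d}{1-q}(1-\alpha)^2+(1-q^d)\alpha^2\Big).
\]
Choose $\alpha$ to minimize this, and put $g=f-\alpha x_n$. Then $g\perp T$ and
\begin{equation}\label{example}
\frac{\E(g)}{\|g\|^2}=d+d\,q^{d-1}\Big(\frac{1-q}{q^d}+\frac1{1-q^d}\Big)=\frac nq=\Lambda .
\end{equation}
By \eqref{deficit}, the body $L=K^s-s\alpha e_n$ with $s\neq0$ gives equality in Theorem \ref{thmA} and in \eqref{odd}, with nonzero sides.

\emph{The other two constants.} If $K$ and $f$ are smooth, then $h_K+sf$ is a support function for small $|s|$. By \eqref{deficit} it therefore suffices to show that $\lambda_2$ and $\lambda_3$ are optimal in Theorem \ref{spectral}.

Let $f(x)=x_1\,y(x_n/|x'|)$, where $y\in C^\infty(\R)$ is constant near $+\infty$ and near $-\infty$. Then $f$ is smooth on the sphere and $\overline f=0$. For smooth $K$ we have $f/h_K=a\,y(p)\theta_1$ on the upper half, where $p=c/a$ satisfies $p'/p=-\frac{1-\sigma}{t(1-t)}$. Apply \eqref{remainder} on both halves with $\psi=1/t$ and $\lambda=d$, so that $A=B=0$. Using \eqref{ode} and $\int\theta_1^2\,d\theta=\kappa$, we get
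\begin{equation}\label{slope}
\E(f)-d\|f\|^2=\kappa\int_\R r(p)^{d-1}y'(p)^2\,dp ,
\end{equation}
where $r(p)$ is the radius of the circle on $\partial K$ with normals $(\theta,p)$. For an arbitrary body of revolution, $r(p)$ is defined for all but countably many $p$, and \eqref{slope} persists by approximation and dominated convergence.

Now take $K=\{|x'|\leq1,\ |x'|+|x_n|\leq1+l\}$ with $l\geq0$. Then $r(p)=1$ for $|p|<1$ and $r(p)=0$ for $|p|>1$, so
\[
\E(f)-d\|f\|^2=\kappa\int_{-1}^1y'(p)^2\,dp,\qquad
\|f\|^2=\kappa\Big(2l\,y(0)^2+\frac{y(1)^2+y(-1)^2}{d(1+l)}\Big).
\]
First let $l=0$ and let $y$ be odd with $y(p)=p$ on $[-1,1]$. Then $f$ is even, $f\perp T$ and $\E(f)=2d\|f\|^2$. Next let $l=1/\sqrt d$ and $y=y_0-\alpha$. Here $y_0$ is even and tends to $|p|$ in $H^1(-1,1)$, and $\alpha$ minimizes $\|f\|$. Then $f$ is odd, $f\perp T$ and
\[
\frac{\E(f)}{\|f\|^2}\longrightarrow d+\frac1l+d(1+l)=2d+2\sqrt d .
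\]
In both cases we finally approximate $K$ by smooth origin symmetric bodies of revolution and project $f$ onto the corresponding space $T^\perp$. This preserves the symmetry type of $f$, and the quotients converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We have $\frac12(h_L-h_{-L})=f_1+f_3$ and $\Lambda\leq\sqrt3\,n<2d+2\sqrt d$. So \eqref{odd} follows from Theorem \ref{thmA}. We have just seen that $K_*$ admits equality. If a linear map is applied to $K$ and $L$, then \eqref{center} is preserved and both sides of \eqref{odd} are multiplied by the modulus of its determinant. This proves the ``if'' part.

Conversely, suppose that both sides of \eqref{odd} are equal and nonzero. By \eqref{deficit} and \eqref{parts} we get $\|f_3\|=0$, $\|f_1\|>0$ and $\E(f_1)=\Lambda\|f_1\|^2$. Put $\tau=d/\Lambda$ and $q=n/\Lambda$, and let $\psi$, $A$, $B$ be as in the proof of Lemma \ref{degree0}(ii).

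Take the smooth pairs $(K_k,L_k)$ used to prove \eqref{parts}, and let $f_{1,k}$ be the odd part of $h_{\overline{L_k}}$. Choose $\alpha_k$ so that
\[
u_k(t)=(f_{1,k}-\alpha_kx_n)\big(a_k(t)e_1,c_k(t)\big)
\]
vanishes at $\tau$. Apply \eqref{shift} to $f_{1,k}$ with $\varphi=\alpha_kx_n$ and $\lambda=\Lambda$. Its left side tends to zero. By Lemma \ref{degree0}(ii) it follows that $\alpha_k\to0$ and that the integral in \eqref{remainder}, formed with $K_k$ and $u_k$, tends to zero.

The functions $r_k,z_k,a_k,c_k$ are uniformly bounded. Since $a_kr_k=t$ and $c_kz_k=1-t$, they are bounded away from zero on compact subsets of $(0,1)$, and by \eqref{ode} they are uniformly Lipschitz there. Along a subsequence they converge locally uniformly to positive functions $r,z,a,c$, and $\sigma_k$ converges weakly* in $L^\infty$ to some $\sigma$ with $0\leq\sigma\leq1$. The limits satisfy \eqref{ode} almost everywhere. The point $(r\theta,z)$ lies on $\partial K$ and has $(a\theta,c)$ as an outer normal. Moreover, $u_k\to u=f_1(ae_1,c)$ locally uniformly. Recall that $B>0$ on $(0,q)\setminus\{\tau\}$ and $A>0$ on $(q,1)$. Passing to the limit in the three nonnegative terms of \eqref{remainder}, we obtain almost everywhere
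\begin{equation}\label{limit}
u'=(1-\sigma)\psi u,\qquad\sigma u^2=0\ \text{ on }(0,q),\qquad(1-\sigma)u^2=0\ \text{ on }(q,1).
\end{equation}
By the first equation, on each of $(0,\tau)$ and $(\tau,1)$ the function $u$ either vanishes identically or has no zero.

We claim that $u$ changes sign. As $t\to0$, one of $r,a$ tends to zero, so the arc $(r,z)$ starts at a point of maximal height. As $t\to1$, one of $z,c$ tends to zero, so it ends at a point of maximal radius. Its rotations thus cover the upper half of $\partial K$ up to a null set, a possible cylindrical part and a possible top facet. At the normals of a cylindrical part, $f_1$ vanishes. If there is a top facet, then $r$ is at least its radius because $a>0$. Hence $a\to0$, and $f_1(e_n)$ is a positive multiple of $u(0+)$. So if $u$ did not change sign, the even function $x_nf_1$ would have one sign $S_K$-almost everywhere. This is impossible, since $\langle f_1,x_n\rangle=0$ and $\|f_1\|>0$.

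Consequently $u$ has no zero in $(0,1)$ other than $\tau$. By \eqref{limit}, $\sigma=0$ on $(0,q)$ and $\sigma=1$ on $(q,1)$. By \eqref{ode}, the arc rests at one point $(r_0,z_0)$ for $t\leq q$ and then follows the segment from $(r_0,z_0)$ to $(r_0/q,0)$. Thus $K$ is the image of $K_*$ under the stated map with $\alpha=r_0/q$ and $\beta=z_0/(1-q)$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

The lemmas of Section \ref{sec:gap} concern one half of $K$ at a time, which is why central symmetry can be dispensed with.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $K$ be smooth and let $f\perp T$ be smooth. Since $x_n/h_K$ has opposite signs on the two hemispheres, there is $\varphi\in T$ with the following two properties. The coefficient of degree $0$ of $f-\varphi$ vanishes at $t=d/n$ on both halves, and its coefficients of degree $1$ vanish on the equator. Lemmas \ref{degree0}(i), \ref{degree1}(ii) and \ref{degree2}, applied to both halves, give $\E(f-\varphi)\geq n\|f-\varphi\|^2$. Then \eqref{shift} and the first identity in \eqref{deficit} give \eqref{local} for smooth $L$.

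The general case follows by approximation as before, provided that $K$ is a limit of smooth bodies satisfying the hypothesis. To see this, first replace $K$ by the convex hull of $K$ and $(1+\eta)(K\cap e_n^\perp)$ with $\eta>0$ small. This body has a unique largest section, at height $0$. The largest sections of smooth bodies of revolution converging to it lie at heights tending to zero, and we translate these bodies accordingly.
\end{proof}

In the plane, the Rogers-Shephard inequality takes the place of Lemma \ref{riccati}. The last step of the argument uses the generating measure of $K$, in the spirit of \cite{vH}.

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $n=2$. By approximation we may assume that $K$ and $L$ are smooth. Even functions $f\perp T$ satisfy $\E(f)\geq2\|f\|^2$, which is the local form of the planar theorem of \cite{BLYZ}. As in \eqref{deficit}, it remains to show that $\E(f)\geq4\|f\|^2$ for odd $f\perp T$.

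We may take $f$ to be an eigenfunction, with eigenvalue $1+\mu$. With $b=f/h_K$ and derivatives taken along $S^1$, this means
\[
(f''+f)\,d\mathcal H^1=-\mu\,b\,dS_K .
\]
Minkowski's inequality gives $\mu\geq0$, and $\mu\neq0$ because $f$ is not linear. Since $f\perp T$ and $|b|$ is even, the measure $\max(b,0)\,dS_K$ has barycenter zero. By Minkowski's existence theorem it is the surface area measure of a convex body $M$. Put $Z=M+(-M)$ and $g=h_M-h_{-M}$. Then $dS_Z=|b|\,dS_K$ and $dS_M-dS_{-M}=b\,dS_K$. Hence $g+f/\mu$ is linear, and
\[
\frac{\|f\|^2}\mu=-\int_{S^1}g\,b\,dS_K=-2V(g,g)=2\vol(Z)-8\vol(M)\leq\frac23\vol(Z).
\]
The last step is the Rogers-Shephard inequality $\vol(Z)\leq6\vol(M)$, see \cite[Section 10.1]{Sch}. Every origin symmetric planar body $C$ satisfies $h_C(x)=\frac14\int|\det(x,y)|\,dS_C(y)$. Applying this to $Z$ and to $K$, and using $2|b(x)b(y)|\leq b(x)^2+b(y)^2$, we find
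\[
\vol(Z)=\frac18\iint|\det(x,y)|\,|b(x)b(y)|\,dS_K(x)\,dS_K(y)\leq\frac12\int_{S^1}b^2h_K\,dS_K=\frac12\|f\|^2 .
\]
Thus $\mu\geq3$. The computation leading to \eqref{example} is also valid for $d=1$. It provides a hexagon $H$ and an odd function $g_0\perp T$ with $\E(g_0)=4\|g_0\|^2>0$, such that $h_H+sg_0$ is the support function of a body $H_s$ for small $|s|$. This proves optimality.

For $n\geq3$ take $K=H\times[-1,1]^{n-2}$ and $L=H_s\times[-1,1]^{n-2}$. Then $h_L=h_K+sg_0$, and \eqref{center} holds. In passing from $H$ to $K$, both $\|g_0\|^2$ and the second derivative of the volume are multiplied by $2^{n-2}$. Therefore $\E(g_0)-d\|g_0\|^2=3\|g_0\|^2$, that is,
\[
n^2\delta(K,L)=2\|sg_0\|^2 .
\]
Finally, $k\mapsto\log(1+1/k)$ is strictly convex, so $n=\prod_{k=1}^{n-1}(1+1/k)>(1+2/n)^{n-1}$. This says that $\Lambda-n>2$, and hence \eqref{odd} fails for this pair.
\end{proof}

The following problem asks whether these hexagonal prisms are extremal among all origin symmetric bodies.

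\begin{problem}\label{problem}
Does
\[
n^2\delta(K,L)\geq2\Big\|\frac{h_L-h_{-L}}2\Big\|^2
\]
hold for every origin symmetric convex body $K\subset\R^n$ with interior points and every convex body $L$ satisfying \eqref{center}?
\end{problem}

By Theorems \ref{thmB} and \ref{thmD}, the answer is affirmative for bodies of revolution and in the plane. We leave the general case open.

\end{document}
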